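\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,total={6.2in,9in}]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Loss}{\mathcal{L}_{n,m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Convergence rates for multiple-output composite quantile regression through local swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple-output composite quantile regression estimates a matrix of regression coefficients by minimizing an optimal transport loss between the residuals and a Gaussian reference sample. Yang and Wang (2024) obtained its convergence rate from a uniform bound on empirical Wasserstein distances. We give a short, self-contained proof that needs no such bound. Starting from the optimal coupling at the true coefficient, we let nearby atoms swap their reference points, and we control the resulting gain by counting cubes and computing variances. The argument recovers both of their convergence theorems. It also shows that the error is $O_{\Prob}(n^{-1/2}+n^{-1/d})$ for a $d$-dimensional response, for every noise distribution and all centered covariates with a finite, nonsingular covariance matrix. In particular, the estimator is root-$n$ consistent when $d\le2$.
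\end{abstract}

\section{Introduction}\label{sec:intro}
Estimation under heavy tails is a long-standing concern of robust statistics \citep{huber1964,lugosi2019}. For regression with a scalar response, quantiles and ranks provide standard solutions \citep{jaeckel1972,koenker1978,zou2008}. Optimal transport has made both notions available for vectors \citep{chernozhukov2017,hallin2021}, at the price of loss functions that are no longer sums of independent terms.

This paper concerns the linear model
\begin{equation}\label{eq:model}
Y=b^*X+\varepsilon ,
\end{equation}
in which the centered covariate $X\in\R^p$ is independent of the noise $\varepsilon\in\R^d$, and $b^*\in\R^{d\times p}$ is to be estimated from $n$ observations. The multiple-output composite quantile regression (MCQR) estimator $\hat b$ of \citet{yang2024} minimizes the largest expected inner product that a coupling can create between the residuals and $m\ge n$ Gaussian reference points. For elliptical covariates, their Theorem~5 proves consistency under a moment condition. Their main result, Theorem~8, adds sub-Weibull tails and a lower bound on the noise density, and bounds the squared error by $(p/n)^{1/2}+n^{-2/d}$ up to logarithmic factors.

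Their proof compares the empirical loss with the population loss. A Gaussian interpolation between Brenier maps gives the growth of the population loss, and the rates of \citet{fournier2015} localize $\hat b$. The longest step is a bound on empirical Wasserstein distances that is uniform in $b$. It uses extensions of dual potentials, regularity estimates of \citet{manole2024}, the Vapnik--Chervonenkis inequality, the metric entropy of convex functions and chaining.

We compare the empirical loss at $b$ directly with the empirical loss at $b^*$. Since the loss is a maximum over couplings, one good coupling is enough to bound it from below. We take the optimal coupling at $b^*$, which does not depend on the covariates, and pair up atoms that lie within a distance of order $h$. Each pair swaps its reference points whenever this raises the objective at $b$. The swaps lose $O(h^2)$ through the noise, and gain an amount of order $h\|b-b^*\|$ through the covariates. Hence $b$ cannot be a minimizer once $\|b-b^*\|$ exceeds a multiple of $h$. The argument works as soon as $h$ is a large multiple of $n^{-1/2}+n^{-1/d}$.

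Section~\ref{sec:swap} constructs the swaps. Section~\ref{sec:theory} states the resulting error bound (Theorem~\ref{thm:main}), and the two theorems of Yang and Wang as consequences of it (Theorem~\ref{thm:rates}). The complete proofs, in Appendix~\ref{apx:proofs}, use only linear algebra and the inequalities of Markov, Chebyshev and H\"older.

\subsection{Related works}
For $d=1$, the MCQR loss is a rank dispersion in the sense of \citet{jaeckel1972}, with random scores. Root-$n$ asymptotics for rank estimators under regularity of the noise density go back to that paper and to \citet{jureckova1971}. For general $d$, \citet{ding2026} obtain a root-$n$ Gaussian limit for a different estimator, which refines a pilot estimate using estimated transport ranks. They assume consistency, stability and curvature conditions, which they verify for entropic ranks. For MCQR itself, we know of no proof other than the original one.

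The empirical quadratic transport cost has been studied through entropy bounds by \citet{chizat2020} and \citet{manole2024}. For powers of the distance above two, \citet{kato2026} avoid empirical processes by taking two draws from an optimal population coupling and averaging the cross-couplings, with the rates of \citet{fournier2015} as input. Using results of this kind for MCQR would still require a population growth bound and uniformity in $b$. Our argument never estimates the population cost.

The geometric tool we use is the parametrization of a monotone set by the sum of its two coordinates, due to \citet{minty1962} and applied to optimal plans by \citet{mccann2012}. The closest precedent is \citet{eckstein2024}, who use it to quantize an optimal plan at the $d$-dimensional rate in their study of regularized transport. Re-coupling a plan within small cells is reminiscent of the block approximation of \citet{carlier2017}, and our variance calculation is the usual one for $U$-statistics \citep{hoeffding1948}. What we add is the use of such cells to bound the growth of an empirical transport loss from below.

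\subsection{Notation}
We use $[n]$ for $\{1,\ldots,n\}$, $\|\cdot\|$ and $\|\cdot\|_\F$ for the Euclidean and Frobenius norms, $\otimes$ for the Kronecker product and $\lambda_{\min}$ for the smallest eigenvalue. With $\Sigma:=\E XX^\top$, errors are measured by $\|b\|_\Sigma:=\|b\Sigma^{1/2}\|_\F$. The law of $U$ is $P^U$, and $P_m^U$ is the empirical measure of $U_1,\ldots,U_m$. An \emph{$h$-cube} is a set $h(z+[0,1)^d)$ with $z\in\mathbb{Z}^d$. For a nonzero vector $x$ we set $\Psi(x):=xx^\top/\|x\|$, and $\Psi(0):=0$. Thus $\|\Psi(x)\|_\F=\|x\|$.

\section{The swap construction}\label{sec:swap}
This section is deterministic. We recall the estimator, and then derive a lower bound on its loss that holds for all coefficient matrices at once.

\subsection{The MCQR loss revisited}
Let $(X_i,Y_i)$, $i\in[n]$, follow \eqref{eq:model} with noise vectors $\varepsilon_i$, and let $U_1,\ldots,U_m\in\R^d$ be the reference points. Denote by $\mathcal{C}_{n,m}$ the polytope of probability distributions on $[n]\times[m]$ with uniform marginals. An MCQR estimator is any
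\[
\hat b\in\argmin_{b\in\R^{d\times p}}\Loss(b),\qquad
\Loss(b):=\max_{\pi\in\mathcal{C}_{n,m}}\sum_{i,j}\pi_{ij}\ip{Y_i-bX_i}{U_j}.
\]
Put $S_i:=\Sigma^{-1/2}X_i$ and $\Delta:=(b^*-b)\Sigma^{1/2}$. Then $Y_i-bX_i=\varepsilon_i+\Delta S_i$ and $\|\Delta\|_\F=\|b-b^*\|_\Sigma$.

From now on, $\pi$ denotes a maximizer for $b=b^*$, say the first maximizing vertex in a fixed enumeration of the vertices of $\mathcal{C}_{n,m}$. It is a measurable function of $(\varepsilon_i)$ and $(U_j)$ alone. We call $(i,j)$ an \emph{atom} if $\pi_{ij}>0$.

\subsection{Local swaps via Minty's parametrization}
\begin{definition}\label{def:pair}
Fix $h>0$. Partition the atoms $(i,j)$ into \emph{blocks} according to the $h$-cube that contains $\varepsilon_i+U_j$. Draw $(I,J)$ from $\pi$, and then draw $(I',J')$ from $\pi$ conditioned on the block of $(I,J)$. Write $\Prob_\circ$ and $\E_\circ$ for probability and expectation over these indices, with all samples held fixed, and set
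\[
V:=U_J-U_{J'},\qquad D:=S_I-S_{I'},\qquad G:=\tfrac12\E_\circ\bigl[(U_J+U_{J'})S_I^\top\bigr].
\]
\end{definition}

Two atoms $(i,j),(i',j')$ of a block $B$ are drawn with probability $\pi_{ij}\pi_{i'j'}/\pi(B)$. The two draws are therefore exchangeable, and each has law $\pi$.

\begin{lemma}\label{le:swap}
We have $\|V\|\le\sqrt d\,h$ and, for every $b\in\R^{d\times p}$,
\begin{equation}\label{eq:swap}
\Loss(b)-\Loss(b^*)\ \ge\ \frac14\E_\circ|\ip{\Delta D}{V}|-\|G\|_\F\|\Delta\|_\F-\frac{dh^2}{8}.
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{apx:swap}. The reason for grouping by $\varepsilon_i+U_j$ is that, by optimality of $\pi$, atoms with close sums have both close noise vectors and close reference points. A grid in dimension $d$ thus does the work of a grid in dimension $2d$.

\section{Theoretical guarantees}\label{sec:theory}
We work under the following sampling model.

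\begin{assumption}\label{as:model}
The samples $(X_i)_{i\in[n]}$, $(\varepsilon_i)_{i\in[n]}$ and $(U_j)_{j\in[m]}$ are independent of each other, each is i.i.d., and $m\ge n\ge2$. Moreover, $\E X=0$, the matrix $\Sigma$ is finite and positive definite, and $U_j\sim\mathcal{N}(0,I_d)$.
\end{assumption}

This is the model of \citet{yang2024} without ellipticity; their proofs also use the independence of the three samples. The law of the covariates enters our bound through
\[
\Lambda:=\E\Psi(S_1-S_2),\qquad \lambda:=\lambda_{\min}(\Lambda).
\]
We have $\lambda>0$, because $\E\ip{a}{S_1-S_2}^2=2$ for every unit vector $a$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:model} hold, and let $r>0$ satisfy $\Prob(\|\varepsilon\|>r)\le1/8$. There is a constant $C$, depending only on $d$, such that for each $h\in(0,1]$, with probability at least
\[
1-\frac{C}{nh^d}-\frac{Cp}{\lambda^2nh^2},
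\]
the loss $\Loss$ attains its minimum and every minimizer satisfies $\|\hat b-b^*\|_\Sigma\le Crh/\lambda$.
\end{theorem}

Every noise distribution admits such an $r$. Taking $h$ to be a large multiple of $n^{-1/2}+n^{-1/d}$ gives
\[
\|\hat b-b^*\|_\Sigma=O_\Prob\bigl(n^{-1/2}+n^{-1/d}\bigr).
\]
Yang and Wang conjectured that their bound misses the root-$n$ rate at $d=1$ only because of the method of proof. Theorem~\ref{thm:main} confirms this, and gives the same rate for $d=2$. We do not claim that $n^{-1/d}$ is sharp for $d\ge3$, or that the dependence on $p$ is optimal.

Besides Lemma~\ref{le:swap}, the proof needs to know that the two draws often involve different observations, with reference points that are separated in any given direction.

\begin{lemma}\label{le:spread}
Let Assumption~\ref{as:model} hold, with $\Prob(\|\varepsilon\|>1)\le1/8$. There are constants $\eta,C_0>0$, depending only on $d$, such that for each $h\in(0,1]$, with probability at least $1-C_0/(nh^d)$,
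\begin{equation}\label{eq:spread}
\Prob_\circ\bigl(I\ne I',\ |\ip{a}{V}|>\eta h\bigr)\ge\frac14\qquad\text{for all unit vectors }a\in\R^d.
\end{equation}
\end{lemma}
This is a volume comparison, proved in Appendix~\ref{apx:spread}. Half of the mass lies in $O(h^{-d})$ blocks, whereas a slab of width $\eta h$ in a ball of radius $O(h)$ has volume only $O(\eta h^d)$.

\medskip\noindent\textbf{Proof Sketch of Theorem~\ref{thm:main}}\quad
Rescale so that $r=1$. The expectation in \eqref{eq:swap} is at least $\lambda_{\min}(H)\|\Delta\|_\F$ for a matrix $H$ that does not depend on $b$. Given the noise and the reference points, the covariates are still i.i.d. Lemma~\ref{le:spread} and a variance bound then show that $\lambda_{\min}(H)$ is at least of order $\lambda h$, while $\|G\|_\F$ is of order $(p/n)^{1/2}$. The right-hand side of \eqref{eq:swap} is therefore positive once $\|\Delta\|_\F$ exceeds a multiple of $h/\lambda$. Appendix~\ref{apx:main} gives the details.
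\medskip

To state the results of Yang and Wang, we recall their tail condition.

\begin{assumption}\label{as:sw}
There are $\sigma_1,\sigma_2>0$ and $\alpha,\beta\in(0,2]$ with $\E e^{(\|S_1\|/\sigma_1)^\alpha/2}\le2$ and $\E e^{(\|\varepsilon\|/\sigma_2)^\beta/2}\le2$.
\end{assumption}

\begin{theorem}\label{thm:rates}
Let Assumption~\ref{as:model} hold, and suppose that $\E\|S_1\|^\ell\vee\E\|\varepsilon\|^\ell\le\mu<\infty$ for some $\ell>2$. There is a constant $M_0$, depending only on $d,\ell,\mu$, such that with probability at least $1-(\log n)^{-1}$ every MCQR estimator satisfies
\begin{equation}\label{eq:rate}
\|\hat b-b^*\|_\Sigma^2\wedge1\le M_0\Bigl(\frac{\log n}{n}\Bigr)^{2/(d\vee2)}.
\end{equation}
In particular, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With probability at least $1-(\log n)^{-1}$,
\begin{equation}\label{eq:yw5}
\|\hat b-b^*\|_\Sigma^2\wedge1\le M_0\bigl(n^{-\frac14}+n^{-\frac1{d\vee p}}+n^{\frac{2-\ell}{2\ell}}\bigr)\log m.
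\end{equation}
\item Suppose that Assumption~\ref{as:sw} also holds and that the right-hand side of \eqref{eq:yw5} is less than $1$. There is a constant $M$, depending only on $d,\alpha,\beta,\sigma_1,\sigma_2$, such that with probability at least $1-2(\log n)^{-1}$,
\begin{equation}\label{eq:yw8}
\|\hat b-b^*\|_\Sigma^2\le M\bigl((p/n)^{1/2}+n^{-2/d}\bigr)(\log m)^{\frac{8}{2\wedge\alpha\wedge\beta}}.
\end{equation}
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Theorems~5 and~8 of \citet{yang2024}, whose failure probabilities are $4/\log n$ and $33/\log n$. We need neither ellipticity nor their lower bound on the noise density. The proof is in Appendix~\ref{apx:rates}.

Their Theorem~5 lists only $\ell,d,p$ as parameters of its constant, but the moments enter their proof too, and some such dependence is necessary. Indeed, rescaling the noise rescales $\hat b-b^*$ by the same factor. Likewise, if $X=0$ with probability $1-n^{-2}$, then every $b$ is a minimizer with probability at least $1-1/n$. Their Theorem~8 needs no such comment, since its constant already depends on $\sigma_1$ and $\sigma_2$.

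\appendix
\section*{Appendices}
Appendices~\ref{apx:swap} and~\ref{apx:spread} prove the two lemmas, and Appendices~\ref{apx:main} and~\ref{apx:rates} prove the two theorems. None of them relies on the works cited above.

\section{Proof of main results}\label{apx:proofs}

\subsection{Proof for Lemma~\ref{le:swap}}\label{apx:swap}
\begin{proof}
Put $e:=\varepsilon_I-\varepsilon_{I'}$. We have $\ip{e}{V}\ge0$. Otherwise, moving a little mass from $(I,J)$ and $(I',J')$ to $(I,J')$ and $(I',J)$ would improve on $\pi$. The two atoms share a block, so $\|e+V\|^2\le dh^2$. Consequently,
\begin{equation}\label{eq:minty}
\|V\|^2\le\|e+V\|^2\le dh^2,\qquad 0\le\ip{e}{V}\le\tfrac14\|e+V\|^2\le\tfrac14dh^2.
\end{equation}

Fix $b$, write $A_i:=\varepsilon_i+\Delta S_i$, and consider the values without and with a swap,
\[
x:=\ip{A_I}{U_J}+\ip{A_{I'}}{U_{J'}},\qquad y:=\ip{A_I}{U_{J'}}+\ip{A_{I'}}{U_J}.
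\]
Let $(K,K'):=(J,J')$ if $x\ge y$, and $(K,K'):=(J',J)$ otherwise. Exchanging the two draws leaves $x$ and $y$ unchanged, so $(I,K)$ and $(I',K')$ have the same law. As $(K,K')$ is a rearrangement of $(J,J')$, we get $2\Prob_\circ(K=j)=\Prob_\circ(J=j)+\Prob_\circ(J'=j)=2/m$. Thus the law of $(I,K)$ belongs to $\mathcal{C}_{n,m}$, and
\[
\Loss(b)\ge\tfrac12\E_\circ\max(x,y)=\tfrac14\E_\circ\ip{A_I+A_{I'}}{U_J+U_{J'}}+\tfrac14\E_\circ|\ip{e+\Delta D}{V}|.
\]
Since both draws have the optimal law $\pi$,
\[
\Loss(b^*)=\tfrac14\E_\circ\ip{\varepsilon_I+\varepsilon_{I'}}{U_J+U_{J'}}+\tfrac14\E_\circ\ip{e}{V}.
\]
Subtracting, and using exchangeability and the triangle inequality, gives
\[
\Loss(b)-\Loss(b^*)\ge\operatorname{Tr}(\Delta^\top G)+\tfrac14\E_\circ|\ip{\Delta D}{V}|-\tfrac12\E_\circ\ip{e}{V}.
\]
Now \eqref{eq:swap} follows from \eqref{eq:minty} and the Cauchy--Schwarz inequality.
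\end{proof}

\subsection{Proof for Lemma~\ref{le:spread}}\label{apx:spread}
\begin{proof}
Set
\[
C_1:=(4+2\sqrt{8d})^d,\quad C_2:=2(4\sqrt d)^d,\quad \eta:=(8C_1C_2)^{-1},\quad C_0:=48\eta^{-d},\quad s:=\eta h.
\]
We may assume that $nh^d\ge8C_1$, since otherwise $C_0/(nh^d)>1$. Call an $s$-cube $q$ \emph{crowded} if $P_m^U(q)>2s^d$. Call an atom $(i,j)$ \emph{good} if $\|\varepsilon_i\|\le1$, $\|U_j\|\le\sqrt{8d}$, and the $s$-cube containing $U_j$ is not crowded.

We first show that good atoms carry half of the mass. The Gaussian density is at most $1$, so $P^U(q)\le s^d$. For a crowded cube, $P_m^U(q)-P^U(q)$ therefore exceeds both $s^d$ and $P_m^U(q)/2$. Hence
\[
\E\sum_{q\text{ crowded}}P_m^U(q)\le\frac{2}{s^d}\sum_q\E\bigl(P_m^U(q)-P^U(q)\bigr)^2\le\frac{2}{ms^d},
\]
and the crowded cubes have total mass above $1/8$ with probability at most $16/(ms^d)$. Next, add the fraction of indices $i$ with $\|\varepsilon_i\|>1$ to the fraction of indices $j$ with $\|U_j\|^2>8d$. The sum has mean at most $1/4$ and variance at most $1/(2n)$, so it exceeds $3/8$ with probability at most $32/n$. Since $\pi$ has uniform marginals, the good atoms have $\pi$-mass at least $1/2$ with probability at least $1-48/(ns^d)=1-C_0/(nh^d)$. We work on this event.

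Fix a unit vector $a$. For an atom $(i,j)$, let $T_{ij}$ be the set of good atoms $(i',j')$ in its block for which $i'=i$ or $|\ip{a}{U_j-U_{j'}}|\le s$. Those with $i'=i$ have mass at most $1/n$. For the others, $\|U_j-U_{j'}\|\le\sqrt d\,h$ by Lemma~\ref{le:swap}, so the $s$-cube containing $U_{j'}$ lies in the slab
\[
\bigl\{u:\ |\ip{a}{u-U_j}|\le2\sqrt d\,s,\ \ \|u-U_j\|\le2\sqrt d\,h\bigr\}.
\]
The slab has volume at most $(4\sqrt d)^dsh^{d-1}$, and an uncrowded cube has $P_m^U$-mass at most twice its volume. Therefore $\pi(T_{ij})\le1/n+C_2\eta h^d$.

A good atom has $\|\varepsilon_i+U_j\|\le1+\sqrt{8d}$, so at most $C_1h^{-d}$ blocks contain one. In all other blocks the sets $T_{ij}$ are empty. Summing over blocks $B$, we obtain
\[
\Prob_\circ\bigl((I',J')\in T_{IJ}\bigr)=\sum_B\sum_{(i,j)\in B}\frac{\pi_{ij}}{\pi(B)}\,\pi(T_{ij})\le\frac{C_1}{h^d}\Bigl(\frac1n+C_2\eta h^d\Bigr)\le\frac14.
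\]
Thus, with $\Prob_\circ$-probability at least $1/2-1/4$, the atom $(I',J')$ is good and lies outside $T_{IJ}$. This proves \eqref{eq:spread}.
\end{proof}

\subsection{Proof for Theorem~\ref{thm:main}}\label{apx:main}
\begin{proof}
Dividing $Y$, $\varepsilon$, $b^*$ and $b$ by $r$ divides the loss by $r$, so we may take $r=1$. Define $H:=\E_\circ[\Psi(D)\otimes\Psi(V)]$, and let $\delta$ be the vector of stacked columns of $\Delta$. Reading $0/0$ as $0$, we have
\begin{equation}\label{eq:H}
\lambda_{\min}(H)\|\Delta\|_\F^2\le\delta^\top H\delta=\E_\circ\frac{\ip{\Delta D}{V}^2}{\|D\|\,\|V\|}\le\|\Delta\|_\F\,\E_\circ|\ip{\Delta D}{V}|.
\end{equation}
It remains to control $H$ and $G$, neither of which depends on $b$. Let $\mathcal{G}$ be the $\sigma$-field generated by $(\varepsilon_i)$ and $(U_j)$. The law of the indices in Definition~\ref{def:pair} is $\mathcal{G}$-measurable. Given $\mathcal{G}$, the $S_i$ are i.i.d.\ with mean zero and covariance $I_p$.

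\emph{The matrix $H$.} Since $D=0$ when $I=I'$,
\[
H=\sum_{i\ne i'}\Psi(S_i-S_{i'})\otimes\E_\circ\bigl[\Psi(V)\mathbf{1}\{I=i,\,I'=i'\}\bigr].
\]
Its conditional mean is $\bar H:=\E(H\mid\mathcal{G})=\Lambda\otimes\E_\circ[\Psi(V)\mathbf{1}\{I\ne I'\}]$. Put $c:=\eta^2/(8\sqrt d)$. When \eqref{eq:spread} holds, the bound $\|V\|\le\sqrt d\,h$ gives
\[
\lambda_{\min}(\bar H)\ge\lambda\cdot\frac14\cdot\frac{(\eta h)^2}{\sqrt d\,h}=2c\lambda h.
\]
Let $w_{ii'}:=\Prob_\circ(I=i,I'=i')$. Given $\mathcal{G}$, the $(i,i')$ term of $H$ has expected squared Frobenius norm at most $2p\cdot dh^2w_{ii'}^2$, and terms with disjoint pairs of indices are independent. Since $I$ and $I'$ are uniform, the pairs that share an index with a given pair have total weight at most $4/n$. Expanding the square and applying Cauchy--Schwarz to the overlapping pairs yields
\begin{equation}\label{eq:varH}
\E\|H-\bar H\|_\F^2\le8dph^2/n.
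\end{equation}

\emph{The matrix $G$.} We have $G=n^{-1}\sum_iW_iS_i^\top$, where $W_i:=\frac12\E_\circ[U_J+U_{J'}\mid I=i]$ is $\mathcal{G}$-measurable. By Jensen's inequality, $n^{-1}\sum_i\|W_i\|^2\le m^{-1}\sum_j\|U_j\|^2$. Hence
\begin{equation}\label{eq:varG}
\E\|G\|_\F^2=\frac{p}{n^2}\sum_i\E\|W_i\|^2\le\frac{dp}{n}.
\end{equation}

\emph{Conclusion.} Apply Lemma~\ref{le:spread}, and apply Markov's inequality to \eqref{eq:varH} and \eqref{eq:varG}. With probability at least $1-C_0/(nh^d)-72dp/(c^2\lambda^2nh^2)$, we have \eqref{eq:spread} together with $\|H-\bar H\|_\F\le c\lambda h$ and $\|G\|_\F\le c\lambda h/8$. On this event $\lambda_{\min}(H)\ge c\lambda h$, so \eqref{eq:swap} and \eqref{eq:H} give
\[
\Loss(b)-\Loss(b^*)\ge\frac h8\bigl(c\lambda\|b-b^*\|_\Sigma-dh\bigr)\qquad\text{for all }b.
\]
The continuous function $\Loss$ thus attains its minimum, and every minimizer satisfies $\|\hat b-b^*\|_\Sigma\le dh/(c\lambda)$.
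\end{proof}

\subsection{Proof for Theorem~\ref{thm:rates}}\label{apx:rates}
\begin{proof}
The claims are vacuous for $n=2$, so assume that $\log n\ge1$. We have $p=\E\|S_1\|^2\le\mu^{2/\ell}$, and Markov's inequality allows $r=(8\mu)^{1/\ell}$. For a unit vector $a$ and $Z:=S_1-S_2$, H\"older's inequality gives
\[
2=\E\ip{a}{Z}^2\le\Bigl(\E\frac{\ip{a}{Z}^2}{\|Z\|}\Bigr)^{\frac{\ell-2}{\ell-1}}\bigl(\E\|Z\|^\ell\bigr)^{\frac1{\ell-1}}\le(a^\top\Lambda a)^{\frac{\ell-2}{\ell-1}}(2^\ell\mu)^{\frac1{\ell-1}},
\]
so $\lambda\ge(2\mu)^{-1/(\ell-2)}$. By Theorem~\ref{thm:main}, there is therefore $C'\ge1$, depending only on $d,\ell,\mu$, such that for $h\in(0,1]$,
\[
\|\hat b-b^*\|_\Sigma\wedge1\le C'h\quad\text{with probability at least }1-\frac{C'}{nh^{d\vee2}}.
\]
For $h>1$ this holds trivially. Choosing $h=(C'\log n/n)^{1/(d\vee2)}$ proves \eqref{eq:rate}. The right-hand side of \eqref{eq:rate} is at most $M_0(n^{-1}+n^{-2/d})\log m$, which proves (i).

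For (ii), note that $t^3e^{-t^\alpha/2}$ and $t^3e^{-t^\beta/2}$ are bounded on $[0,\infty)$. Assumption~\ref{as:sw} therefore bounds $\E\|S_1\|^3$ and $\E\|\varepsilon\|^3$ in terms of $\alpha,\beta,\sigma_1,\sigma_2$. Apply \eqref{eq:rate} with $\ell=3$ and this moment bound. We obtain $M$, depending only on $d,\alpha,\beta,\sigma_1,\sigma_2$, such that with probability at least $1-(\log n)^{-1}$,
\[
\|\hat b-b^*\|_\Sigma^2\wedge1\le M(n^{-1}+n^{-2/d})\log m.
\]
This is at most the right-hand side of \eqref{eq:yw8}. On the event in (i), the size condition in (ii) forces $\|\hat b-b^*\|_\Sigma<1$, so the truncation can be removed. A union bound proves (ii).

Finally, suppose that the size condition is imposed, as in \citet{yang2024}, with any constant for which \eqref{eq:yw5} holds with probability at least $1-4(\log n)^{-1}$. The same union bound then gives \eqref{eq:yw8} with probability at least $1-5(\log n)^{-1}$.
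\end{proof}

\end{document}
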